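\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\SFL}{\mathsf L}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fd}{\mathfrak d}
\newcommand{\Bf}{\bm\phi}
\newcommand{\Be}{\bm e}
\newcommand{\BF}{\bm F}
\newcommand{\BC}{\bm C}
\newcommand{\BI}{\bm I}
\newcommand{\Bx}{\bm\xi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Beps}{\bm\varepsilon}
\newcommand{\lcr}{\lambda_{\rm crit}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{An elementary derivation of the buckling load and buckling modes of
axially compressed circular cylindrical shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

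\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Grabovsky and
Harutyunyan that a three-dimensional hyperelastic circular cylindrical shell of
relative thickness $h$ loses stability at an axial strain asymptotic to
$h/\sqrt{3(1-\nu^2)}$. The proof rests on two identities for the strain of a
Fourier harmonic and on one integration by parts across the wall. It requires
no Korn inequality as input, no reduction of general variations to an ansatz,
and no computer algebra. It also yields the buckling modes on Koiter's circle,
and shows that the relative error in the formula for the load is $O(\sqrt h)$.
\end{abstract}

\section{Introduction}
Shell theory predicts that a circular cylinder with thickness-to-radius ratio
$h$ and Poisson's ratio $\nu$ buckles when the axial compressive strain reaches
\begin{equation}\label{classical}
\lambda^*=\lambda^*(h)=\frac{h}{\sqrt{3(1-\nu^2)}}.
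\end{equation}
The formula goes back to Lorenz \cite{lorenz} and Timoshenko \cite{timo}, and
the wave numbers of the associated modes lie on Koiter's circle \cite{koiter}.
Since real shells fail at much smaller loads, it matters whether
(\ref{classical}) is a true consequence of three-dimensional nonlinear
elasticity. Grabovsky and Harutyunyan \cite{GH} proved that it is (see also
their earlier preprint \cite{GH13}), within the theory of buckling of Grabovsky
and Truskinovsky \cite{GT}. The same framework has since given the scaling of
the load for non-circular cylinders \cite{HR}. We know of no substantially
different proof of (\ref{classical}) in the generality of \cite{GH}.

The proof in \cite{GH} draws on two other papers. From \cite{GH14} it takes the
$h^{3/2}$ scaling of the Korn constant, a weighted Korn inequality, and
inequalities for individual components of the gradient. From \cite{GH16} it
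takes theorems on constitutive linearization and buckling equivalence. With
these tools the optimal wave numbers are bounded, the tangential displacements
are linearized in the radial variable, and the Rayleigh quotient is simplified
in several stages. The final minimization and the verification of the modes are
done by computer algebra.

Our argument replaces these steps by three observations. First, under uniaxial
stress the second variation depends on a variation $\Bf$ only through its
linear strain $e(\Bf)$ and its axial derivative $\Bf_{,z}$. Constitutive
linearization is then a pointwise estimate, and the Korn constant plays no
role. Second, let $w(r)$ be the radial amplitude of a harmonic with wave
numbers $(m,n)$, and let $k^2=m^2+n^2$. Up to small errors, $m^2w/k^2$ is one
component of the strain, while $k^2w$ is the radial derivative of a combination
of components. The product of the two resulting estimates bounds $m^2\|w\|^2$
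with the sharp constant, for all wave numbers at once. Third, an axisymmetric
harmonic satisfies the boundary conditions exactly and gives the matching upper
bound. Unlike the general theory in \cite{GT,GH16}, this argument is tied to
the homogeneously compressed cylinder.

Several ingredients are borrowed. The formulation of the problem, the trivial
branch, the cosine--sine expansion, the form of the test functions and the
device of combining two harmonics come from \cite{GH}. The splitting
(\ref{split}) of the second variation is classical; see \cite{holden,GT}.
Estimate (\ref{tangential}) is a Fourier version of one in \cite{GH14}.
Identity (\ref{membrane}) is the compatibility relation of shallow shell
theory. The axisymmetric mode, and the balance of stretching against bending,
belong to the textbook derivation \cite{TG}. Lemma~\ref{lem:interp} is an
interpolation inequality of a familiar kind, proved by the usual subdivision,
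with the parabolic shear profile of beam theory as a weight. Its constant
$\sqrt{12}/h$ also occurs in an inequality for harmonic functions in
\cite{GH14}.

Section~\ref{sec:shell} sets up the problem and linearizes the second
variation. Section~\ref{sec:formula} proves (\ref{classical}) and then
identifies the buckling modes.

\section{The shell under axial compression}\label{sec:shell}

\subsection{Energy, loading and the trivial branch}
In cylindrical coordinates $(r,\theta,z)$ the shell occupies
\[
\CC_h=I_h\times\mathbb T\times[0,L],\qquad I_h=[1-h/2,1+h/2],\qquad
\mathbb T=\mathbb R/2\pi\mathbb Z.
\]
A deformation $\bm y$ has energy $\CE(\bm y)=\int_{\CC_h}W(\nabla\bm y)\,d\bm x$.
The density $W$ is of class $C^3$ near $\BI$ and satisfies
\begin{itemize}
\item[(P1)] $W_{\BF}(\BI)=\bm0$;
\item[(P2)] $W(\bm R\BF)=W(\BF)=W(\BF\bm R)$ for all $\bm R\in SO(3)$;
\item[(P3)] $\SFL_0=W_{\BF\BF}(\BI)$ is positive definite on symmetric matrices.
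\end{itemize}
Throughout, $h$ is sufficiently small, and the constants in $C$, $O(\cdot)$ and
$\asymp$ (two-sided bounds) depend only on $W$ and $L$. We write $f\sim g$ if
$f/g\to1$ as $h\to0$.

Dividing $W$ by Young's modulus, which does not affect stability, we may assume
that for symmetric $\Bx$
\begin{equation}\label{L0}
\SFL_0\Bx=\frac1{1+\nu}\Bigl(\Bx+\frac{\nu}{1-2\nu}({\rm Tr}\,\Bx)\BI\Bigr),
\qquad -1<\nu<\frac12 .
\end{equation}
Let $Q(\Bx)=\av{\SFL_0\Bx,\Bx}\asymp|\Bx|^2$, where $\av{\cdot,\cdot}$ is the
Frobenius product. Completing squares, we have in any orthonormal basis
\begin{equation}\label{squares}
Q(\Bx)=\xi_{11}^2+\frac{(\xi_{22}+\nu\xi_{11})^2}{1-\nu^2}
+\frac{\bigl((1-\nu)\xi_{33}+\nu(\xi_{11}+\xi_{22})\bigr)^2}{(1-\nu^2)(1-2\nu)}
+\frac{2}{1+\nu}\sum_{i<j}\xi_{ij}^2 .
\end{equation}

The shell is compressed by the strain $\lambda>0$ through the conditions
$y_\theta=0$ and $y_z=(1-\lambda)z$ at $z=0,L$. The lateral surfaces are free,
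and so is the radial displacement at the ends. The trivial branch is the
homogeneous deformation
\begin{equation}\label{branch}
\bm y=\BF\bm x,\qquad \BF=(1+a)\BI-(a+\lambda)\,\Be_z\otimes\Be_z,
\end{equation}
with $a=a(\lambda)$ chosen to satisfy the natural boundary conditions
$W_{\BF}(\BF)\Be_r=\bm0$ and $W_{\BF}(\BF)\Be_z\cdot\Be_r=0$. By (P2),
$W(\BF)=\hat W(\BF^T\BF)$, where $\hat W(\BC)=W(\BC^{1/2})$ is $C^3$ near $\BI$.
Hence $W_{\BF}(\BF)=\BF\bm\Sigma$ with $\bm\Sigma=2\hat W_{\BC}(\BF^T\BF)$, and,
by (P1), $4\hat W_{\BC\BC}(\BI)=\SFL_0$ on symmetric matrices.

\begin{lemma}\label{lem:branch}
Near $\lambda=0$ the natural boundary conditions determine a unique $C^2$
function $a(\lambda)$ with $a(0)=0$. Along this branch
$\bm\Sigma=-\sigma(\lambda)\,\Be_z\otimes\Be_z$, where $\sigma\in C^2$,
$\sigma(0)=0$ and $\sigma'(0)=1$.
\end{lemma}
\begin{proof}
By (P2) the symmetric matrix $\bm\Sigma$ commutes with all rotations about
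$\Be_z$. Thus
$\bm\Sigma=\sigma_\perp(\BI-\Be_z\otimes\Be_z)-\sigma\,\Be_z\otimes\Be_z$, where
$\sigma_\perp,\sigma$ are $C^2$ functions of $(a,\lambda)$, and the boundary
conditions say that $\sigma_\perp=0$. To first order in $(a,\lambda)$ we have
$\bm\Sigma=\SFL_0(\BF-\BI)$, that is,
\[
\sigma_\perp=\frac{a-\nu\lambda}{(1+\nu)(1-2\nu)},\qquad
\sigma=\frac{(1-\nu)\lambda-2\nu a}{(1+\nu)(1-2\nu)}.
\]
The implicit function theorem gives $a(\lambda)$ with $a'(0)=\nu$, and then
$\sigma'(0)=1$.
\end{proof}

\subsection{The second variation}
Fix a small $\lambda_0\in(0,1)$, and for $0\le\lambda\le\lambda_0$ let
$\BF_\lambda$ be the matrix (\ref{branch}) with $a=a(\lambda)$. The second
variation along the trivial branch is
\[
\delta^2\CE(\Bf;h,\lambda)=\int_{\CC_h}
\av{W_{\BF\BF}(\BF_\lambda)\nabla\Bf,\nabla\Bf}\,d\bm x,
\]
and the admissible variations form the space
\[
V_h=\{\Bf\in W^{1,2}(\CC_h;\mathbb R^3):\ \phi_\theta=\phi_z=0\text{ at }z=0,L\}.
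\]
The single-harmonic modes of \cite{GH} belong to the auxiliary space
$\tilde V_h$, in which the condition on $\phi_\theta$ is replaced by
$\int_0^L\phi_\theta\,dz=0$. We treat both spaces together and write $V$ for
either of them. The following notions are those of \cite{GH}.

\begin{definition}\label{def:mode}
The \textbf{critical strain} is
\[
\lcr(h)=\inf\{\lambda>0:\ \delta^2\CE(\Bf;h,\lambda)<0\text{ for some }\Bf\in V\}.
\]
A family $\Bf_h\in V\setminus\{\bm0\}$ is a \textbf{buckling mode} in $V$ if
\begin{equation}\label{mode}
\lim_{h\to0}\frac{\delta^2\CE(\Bf_h;h,\lcr(h))}
{\lcr(h)\,\partial_\lambda\delta^2\CE(\Bf_h;h,\lcr(h))}=0 .
\end{equation}
\end{definition}

Both notions are governed by the two quadratic forms
\[
\fS(\Bf)=\int_{\CC_h}Q(e(\Bf))\,d\bm x,\qquad
\fD(\Bf)=\int_{\CC_h}|\Bf_{,z}|^2\,d\bm x,
\]
where $e(\Bf)={\rm sym}\nabla\Bf=\frac12(\nabla\Bf+\nabla\Bf^T)$.

\begin{lemma}\label{lem:lin}
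For all $\Bf\in W^{1,2}(\CC_h;\mathbb R^3)$ and $0<\lambda\le\lambda_0$,
\begin{equation}\label{lin}
\bigl|\delta^2\CE-(\fS-\lambda\fD)\bigr|
+\lambda\bigl|\partial_\lambda\delta^2\CE+\fD\bigr|
\le C\sqrt\lambda\,(\fS+\lambda\fD).
\end{equation}
\end{lemma}
\begin{proof}
Differentiate $W(\BF)=\hat W(\BF^T\BF)$ twice and use Lemma~\ref{lem:branch}.
The integrand of $\delta^2\CE$ becomes
\begin{equation}\label{split}
q_\lambda=\av{\SFL_\lambda\Bx,\Bx}+\av{\bm\Sigma,\nabla\Bf^T\nabla\Bf}
=\av{\SFL_\lambda\Bx,\Bx}-\sigma(\lambda)|\Bf_{,z}|^2,
\end{equation}
where $\SFL_\lambda=4\hat W_{\BC\BC}(\BF_\lambda^2)$ is $C^1$ in $\lambda$ and
$\Bx={\rm sym}(\BF_\lambda\nabla\Bf)$. Write $e=e(\Bf)$. Since
$\nabla\Bf^T\Be_z=2e\,\Be_z-\Bf_{,z}$, we have
\[
\Bx=(1+a)e-(a+\lambda)\,{\rm sym}\bigl(\Be_z\otimes(2e\,\Be_z-\Bf_{,z})\bigr).
\]
With $N=|e|+\sqrt\lambda\,|\Bf_{,z}|$, this gives $|\Bx|\le CN$ and
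$|\partial_\lambda\Bx|\le CN/\sqrt\lambda$. As $\sigma'=1+O(\lambda)$, it follows
that $\bigl|\partial_\lambda q_\lambda+|\Bf_{,z}|^2\bigr|\le CN^2/\sqrt\lambda$.
Therefore
\[
|\partial_\lambda\delta^2\CE+\fD|\le C\lambda^{-1/2}(\fS+\lambda\fD).
\]
This bounds the second term in (\ref{lin}). Integrating it from $\lambda=0$,
where $\delta^2\CE=\fS$, bounds the first.
\end{proof}

\section{Derivation of the classical formula}\label{sec:formula}
The main result is the theorem of \cite{GH}, here with an error estimate.

\begin{theorem}\label{th:load}
Assume {\rm(P1)--(P3)}. For $V=V_h$, and also for $V=\tilde V_h$,
\[
\lcr(h)=\frac{h}{\sqrt{3(1-\nu^2)}}\bigl(1+O(\sqrt h)\bigr).
\]
\end{theorem}

In view of Lemma~\ref{lem:lin}, we must compute the infimum of $\fS/\fD$.

\subsection{Fourier harmonics}
Any $\Bf\in V$ has an expansion
\begin{equation}\label{fourier}
(\phi_r,\phi_\theta,\phi_z)=\sum_{m,n}
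\bigl(w\cos mz,\ -iv\cos mz,\ u\sin mz\bigr)e^{in\theta}
\end{equation}
over $m\in\frac\pi L\{0,1,2,\dots\}$ and $n\in\mathbb Z$. The amplitudes
$w,v,u\in W^{1,2}(I_h;\mathbb C)$ depend on $(m,n)$, and $u=0$ if $m=0$. Because
$\phi_z=0$ at $z=0,L$, the series may be differentiated term by term in $L^2$.
To each term we associate the symmetric matrix $\Beps(r)$ with entries
\begin{equation}\label{strain}
\begin{aligned}
\eps_{rr}&=w', & \eps_{\theta\theta}&=\frac{nv+w}{r}, & \eps_{zz}&=mu,\\
2\eps_{r\theta}&=r\Bigl(\frac vr\Bigr)'-\frac{nw}{r},\quad &
2\eps_{rz}&=u'-mw,\quad & 2\eps_{\theta z}&=-mv-\frac{nu}{r}.
\end{aligned}
\end{equation}
The linear strain of that term is obtained by multiplying the diagonal entries
by $e^{in\theta}\cos mz$, and the entries $r\theta$, $rz$, $\theta z$ by
$-ie^{in\theta}\cos mz$, $e^{in\theta}\sin mz$, $-ie^{in\theta}\sin mz$,
respectively. Parseval's identity, applied to each entry and to the trace, gives
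\begin{equation}\label{parseval}
\fS=\sum_{m,n}c_m\int_{I_h}Q(\Beps)\,r\,dr,\qquad
\fD=\sum_{m,n}c_m\int_{I_h}m^2(|w|^2+|v|^2+|u|^2)\,r\,dr .
\end{equation}
Here $c_0=2\pi L$, $c_m=\pi L$ for $m>0$, and
$Q(\Beps)=Q({\rm Re}\,\Beps)+Q({\rm Im}\,\Beps)$.

The coefficients in (\ref{strain}) are real, so the real and imaginary parts of
the amplitudes contribute separately. The terms with $m=0$ contribute nothing
to $\fD$, and $r=1+O(h)$. It is therefore enough to compare
\[
\fs=\int_{I_h}Q(\Beps)\,dr\qquad\text{and}\qquad
\fd=m^2(\|w\|^2+\|v\|^2+\|u\|^2)
\]
for real amplitudes and $m\ge\pi/L$, which we assume from now on. The norm is
that of $L^2(I_h,dr)$. We set
\[
k=\sqrt{m^2+n^2},\qquad \gamma=\frac{m^2}{k^2},\qquad
\bm\tau=\frac{m\Be_\theta+n\Be_z}{k},\qquad
\bm\kappa=\frac{n\Be_\theta-m\Be_z}{k},
\]
and always use (\ref{squares}) in the basis $(\bm\tau,\bm\kappa,\Be_r)$.

\subsection{The lower bound}
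The dependence on $r$ is handled by the following inequality.

\begin{lemma}\label{lem:interp}
For all real $p,f\in W^{1,2}(I_h)$ and all $k>0$,
\[
\|f\|\le\sqrt{12}\Bigl(\frac1h+k\Bigr)\|p\|+2\|p'-f\|+\frac1k\|f'\|.
\]
\end{lemma}
\begin{proof}
Cut $I_h$ into $\lceil kh\rceil$ intervals of equal length $\ell$, so that
$k\le1/\ell\le k+1/h$. On one such interval $J=[\alpha,\beta]$ let
$\rho(r)=6(r-\alpha)(\beta-r)/\ell^3$. Then
\[
\int_J\rho=1,\qquad \int_J\rho^2=\frac{6}{5\ell},\qquad
\int_J(\rho')^2=\frac{12}{\ell^3}.
\]
The weighted mean $\bar f=\int_J\rho f$ satisfies $|f-\bar f|\le\int_J|f'|$ on
$J$, and integration by parts gives $\bar f=-\int_J\rho'p-\int_J\rho\,(p'-f)$. By
the Cauchy--Schwarz inequality, with norms in $L^2(J)$,
\[
\|f\|_J\le\sqrt\ell\,|\bar f|+\ell\|f'\|_J
\le\frac{\sqrt{12}}{\ell}\|p\|_J+2\|p'-f\|_J+\ell\|f'\|_J .
\]
Now take the Euclidean norm over the intervals and use the triangle inequality.
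\end{proof}

\begin{lemma}\label{lem:lower}
Every $\Bf\in V$ satisfies $\lambda^*\fD(\Bf)\le(1+C\sqrt h)\,\fS(\Bf)$.
\end{lemma}
\begin{proof}
By (\ref{parseval}) it suffices to prove $\lambda^*\fd\le(1+C\sqrt h)\fs$ with
$C$ independent of $(m,n)$. We use freely that $\|\Beps\|\le C\sqrt\fs$ and
$k\ge m\ge\pi/L$; in particular $\|w\|\le C\sqrt\fd$.

\textbf{Step 1} (Stretching.) Eliminating $u$ and $v$ from (\ref{strain}) gives
\begin{equation}\label{membrane}
m^2w=m^2r\,\eps_{\theta\theta}+2mn\,\eps_{\theta z}+\frac{n^2}{r}\,\eps_{zz}.
\end{equation}
Thus $\gamma w=\eps_{\tau\tau}+O(h|\Beps|)$. Since
$\eps_{\theta\theta}+\eps_{zz}=\eps_{\tau\tau}+\eps_{\kappa\kappa}$, the function
\[
p=\eps_{\theta\theta}+\eps_{zz}-(1-\nu)\gamma w
=n\frac vr+mu+\frac wr-(1-\nu)\gamma w
\]
equals $\eps_{\kappa\kappa}+\nu\eps_{\tau\tau}+O(h|\Beps|)$. Keeping the first two
squares in (\ref{squares}), we obtain
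\begin{equation}\label{energy}
\|\gamma w\|^2+\frac{\|p\|^2}{1-\nu^2}\le(1+Ch)\,\fs .
\end{equation}

\textbf{Step 2} (Bending.) Differentiate $p$, taking $(v/r)'$, $u'$ and $w'$
from (\ref{strain}):
\[
p'=\Bigl(m^2+\frac{n^2-1}{r^2}\Bigr)w+\frac{2n}{r}\eps_{r\theta}+2m\,\eps_{rz}
+\Bigl(\frac1r-(1-\nu)\gamma\Bigr)\eps_{rr}.
\]
Hence $|p'-k^2w|\le C(k|\Beps|+|w|+hk^2|w|)$. Apply Lemma~\ref{lem:interp} with
$f=k^2w$. Since $f'=k^2\eps_{rr}$ and $\|p\|\le C\sqrt\fs$, we get
\[
k^2\|w\|\le\frac{\sqrt{12}}{h}\|p\|+C\bigl(k\sqrt\fs+\|w\|+hk^2\|w\|\bigr).
\]
Multiply by $\|\gamma w\|$. In the three error terms use, respectively,
$k\gamma\le m$, $\|\gamma w\|\le C\sqrt\fs$ and $k^2\gamma=m^2$. The result is
\begin{equation}\label{radial}
m^2\|w\|^2\le\frac{\sqrt{12}}{h}\|\gamma w\|\,\|p\|+C\bigl(\sqrt{\fs\fd}+h\fd\bigr).
\end{equation}

\textbf{Step 3} (Conclusion.) By (\ref{strain}), $mu=\eps_{zz}$ and
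$m^2v^2=-2mv\,\eps_{\theta z}-\eps_{zz}(\eps_{\theta\theta}-w/r)$. Therefore
\begin{equation}\label{tangential}
m^2(\|v\|^2+\|u\|^2)\le C\bigl(\fs+\sqrt{\fs\fd}\bigr).
\end{equation}
Add (\ref{radial}) and (\ref{tangential}), multiply by $\lambda^*$, and use
$2\sqrt{\lambda^*\fs\fd}\le\fs+\lambda^*\fd$:
\begin{equation}\label{key}
\lambda^*\fd\le\frac{2\|\gamma w\|\,\|p\|}{\sqrt{1-\nu^2}}
+C\sqrt h\,(\fs+\lambda^*\fd).
\end{equation}
By (\ref{energy}) the first term on the right is at most $(1+Ch)\fs$. Moving
$C\sqrt h\,\lambda^*\fd$ to the left finishes the proof.
\end{proof}

\subsection{The upper bound and the buckling load}
By a \emph{real harmonic} we mean the real part of one term of (\ref{fourier})
with real amplitudes,
\[
(\phi_r,\phi_\theta,\phi_z)=
(w\cos n\theta\cos mz,\ v\sin n\theta\cos mz,\ u\cos n\theta\sin mz),
\]
where $m\ge\pi/L$, $n\ge0$, and $v=0$ if $n=0$. It belongs to $\tilde V_h$, and
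also to $V_h$ when $n=0$. Its quotient $\fS/\fD$ equals $(1+O(h))\fs/\fd$.

We choose the amplitudes so that the squares discarded from (\ref{squares}) are
negligible. With $t=r-1$, let $\bm\Phi_{m,n}$ be the real harmonic given by
\begin{equation}\label{ansatz}
w=1-\nu\gamma t-\frac{\nu k^2t^2}{2(1-\nu)},\qquad
v=ra_\theta+tn,\qquad u=a_z+tm,
\end{equation}
\begin{equation}\label{amplitudes}
a_\theta=-\frac{n\bigl(n^2+(2+\nu)m^2\bigr)}{k^4},\qquad
a_z=\frac{m(n^2-\nu m^2)}{k^4}.
\end{equation}
Koiter's circle is the curve $\chi=1$, where
\[
\chi=\chi(m,n)=\frac{m^2+n^2}{m}\sqrt{\frac{\lambda^*}{2}} .
\]

\begin{lemma}\label{lem:upper}
If $1/2\le\chi\le2$, then
\[
\frac{\fS(\bm\Phi_{m,n})}{\fD(\bm\Phi_{m,n})}
=\lambda^*\,\frac{\chi^{-2}+\chi^2}{2}\,\bigl(1+O(\sqrt h)\bigr).
\]
\end{lemma}
\begin{proof}
The hypothesis gives $\gamma\asymp hk^2\asymp m\sqrt h$. As $\gamma\le1$ and
$m\ge\pi/L$, we have
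\[
hk=O(\sqrt h),\qquad k^{-2}=O(\sqrt h),\qquad h=O(\gamma\sqrt h).
\]
Also $w=1+O(h\gamma)$ and $a_\theta,a_z=O(1/k)$. By (\ref{strain}), the shears
$2\eps_{r\theta}=n(1-w)/r$ and $2\eps_{rz}=m(1-w)$ are $O(\gamma\sqrt h)$.
Up to errors $O(h)$, the tangential entries are
\[
\begin{aligned}
\eps_{\theta\theta}&=1+na_\theta+tn^2&&=\gamma(m^2-\nu n^2)/k^2+tn^2,\\
\eps_{zz}&=ma_z+tm^2&&=\gamma(n^2-\nu m^2)/k^2+tm^2,\\
\eps_{\theta z}&=-\tfrac12(ma_\theta+na_z)-tmn&&=\gamma(1+\nu)mn/k^2-tmn .
\end{aligned}
\]
Consequently
\[
\Beps=\gamma\,\bm\tau\otimes\bm\tau+(tk^2-\nu\gamma)\,\bm\kappa\otimes\bm\kappa
-\Bigl(\nu\gamma+\frac{\nu tk^2}{1-\nu}\Bigr)\Be_r\otimes\Be_r+O(\gamma\sqrt h),
\]
and (\ref{squares}) gives
$Q(\Beps)=\gamma^2+t^2k^4/(1-\nu^2)+O(\gamma^2\sqrt h)$. Moreover
$v^2+u^2\le C(k^{-2}+h^2k^2)=O(\sqrt h)$. Integrating over $I_h$,
\begin{equation}\label{values}
\fs=h\Bigl(\gamma^2+\frac{(\lambda^*)^2k^4}{4}\Bigr)\bigl(1+O(\sqrt h)\bigr),
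\qquad \fd=hm^2\bigl(1+O(\sqrt h)\bigr).
\end{equation}
The quotient of these two expressions is the asserted one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:load}]
For $0<\lambda\le2\lambda^*$, Lemma~\ref{lem:lin} gives
\[
(1-C\sqrt h)\fS-(1+C\sqrt h)\lambda\fD\le\delta^2\CE
\le(1+C\sqrt h)\fS-(1-C\sqrt h)\lambda\fD .
\]
Let $C_1$ be a large constant. By Lemma~\ref{lem:lower}, the left side is
nonnegative on $V$ whenever $\lambda\le(1-C_1\sqrt h)\lambda^*$. Next take $n=0$,
and let $m$ be a multiple of $\pi/L$ nearest to $\sqrt{2/\lambda^*}$. Then
$\bm\Phi_{m,0}\in V$ and $\chi=1+O(\sqrt h)$. By Lemma~\ref{lem:upper}, the right
side is negative at $\bm\Phi_{m,0}$ when $\lambda=(1+C_1\sqrt h)\lambda^*$. Hence
$|\lcr/\lambda^*-1|\le C_1\sqrt h$.
\end{proof}

\subsection{Buckling modes on Koiter's circle}
The same estimates identify the buckling modes. Let the wave numbers
$m\in\frac\pi L\{1,2,\dots\}$ and $n\in\{0,1,\dots\}$ depend on $h$. The condition
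$\chi\to1$ can be met for any choice of $m(h)\le\sqrt{2/\lambda^*}$. Indeed, the
corresponding point of Koiter's circle has $k\to\infty$, so rounding $n$ to an
integer changes $\chi$ by $o(1)$.

\begin{theorem}\label{th:modes}~
\begin{itemize}
\item[(i)] If $\chi(m,n)\to1$, then $\bm\Phi_{m,n}$ is a buckling mode in
$\tilde V_h$. If $n=0$, it is also a buckling mode in $V_h$.
\item[(ii)] Suppose that $\chi(m,n)\to1$ and $m\to\infty$. Put $m_+=m+2\pi/L$,
and let $\bm\Psi$ be $\bm\Phi_{m_+,n}$ with $a_\theta(m_+,n)$ replaced by
$a_\theta(m,n)$. Then $\bm\Phi_{m,n}-\bm\Psi$ is a buckling mode in $V_h$.
\item[(iii)] If a family of real harmonics, with arbitrary amplitudes, is a
buckling mode, then its wave numbers satisfy $\chi\to1$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $T=\fS+\lambda^*\fD$. By Lemma~\ref{lem:lin} and Theorem~\ref{th:load}, the
quotient in (\ref{mode}) has the form
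\[
\frac{\fS-\lambda^*\fD+o(T)}{-\lambda^*\fD+o(T)} .
\]
It tends to zero if $\fS\sim\lambda^*\fD$. Conversely, if it tends to zero, then
$\fS-\lambda^*\fD=o(T)$, because the denominator is $O(T)$. Thus
\begin{equation}\label{criterion}
\Bf_h\in V\text{ is a buckling mode}\iff\fS(\Bf_h)\sim\lambda^*\fD(\Bf_h).
\end{equation}
Part (i) now follows from Lemma~\ref{lem:upper}.

Part (ii). The two harmonics have the same $v$, and $\cos mz=\cos m_+z$ at
$z=0,L$. Hence their difference lies in $V_h$. By (\ref{parseval}) they
contribute separately to $\fS$ and $\fD$, so it remains to show that
$\fS(\bm\Psi)\sim\lambda^*\fD(\bm\Psi)$. Since $m_+\sim m$, passing from $m$ to
$m_+$ changes $k$, $\gamma$ and $\chi$ by factors $1+o(1)$, and
Lemma~\ref{lem:upper} gives this relation for $\bm\Phi_{m_+,n}$.

The relation survives if $a_\theta$ and $a_z$ are changed by $o(\gamma/k)$, and
$w'$ by $o(\gamma)$ uniformly, with $w(1)=1$. Indeed, the amplitudes then change
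by $o(1)$ and, by (\ref{strain}), $\Beps$ changes by $o(\gamma)$, so
(\ref{values}) holds with factors $1+o(1)$. Now
$a_\theta=-nk^{-2}(1+(1+\nu)\gamma)$ satisfies $|\partial_ma_\theta|\le Cm/k^3$.
Therefore
\[
|a_\theta(m_+,n)-a_\theta(m,n)|\le\frac{Cm}{k^3}=\frac Cm\cdot\frac\gamma k
=o(\gamma/k),
\]
as required.

Part (iii). By (\ref{criterion}), $\fs\sim\lambda^*\fd$. Put $A=\|\gamma w\|$ and
$B=\|p\|/\sqrt{1-\nu^2}$. Inequalities (\ref{key}) and (\ref{energy}) give
\[
(1-o(1))\fs\le2AB\le A^2+B^2\le(1+o(1))\fs,
\]
so $A^2\sim\fs/2$. By (\ref{tangential}), $m^2\|w\|^2\sim\fd$. Hence
$m^2/k^4=A^2/(m^2\|w\|^2)\sim\lambda^*/2$, which means $\chi\to1$.
\end{proof}

The proof of (ii) also covers the two-term mode exactly as written in
\cite[Section 3.5]{GH}. There both terms use $a_\theta(m,n)$, and the other
amplitudes are computed from $w(1)=1$ and
\[
a_z=-\frac{m\bigl(2\nu+(1+\nu)na_\theta\bigr)}{2m^2+(1-\nu)n^2},\qquad
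w'=-\frac{\nu}{1-\nu}(1+nv+mu),
\]
with $m_+$ in place of $m$ in the second term. For $a_\theta$ given by
(\ref{amplitudes}), these formulas reproduce our $a_z$ exactly and our $w'$ up
to $O(h)=o(\gamma)$. A change of $o(\gamma/k)$ in $a_\theta$ alters them by
$o(\gamma/k)$ and $o(\gamma)$, respectively, which is the tolerance allowed
above.

\end{document}
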